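\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{Birational classes of Fano type outside a bounded family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, in every dimension and up to a bounded family, the birational classes that contain a variety of Fano type. No lower bound on log discrepancies is assumed. Outside the bounded family, these are the classes of certain non-klt log Calabi--Yau fibrations over bounded Fano varieties. The only global condition on such a fibration concerns a single log canonical center.
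\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varieties are defined over $\bC$ unless they occur as generic fibers. Our terminology is explained in Subsection \ref{notation}.

A normal projective variety $X$ is \emph{of $\epsilon$-Fano type} when it carries a boundary $B$ with $(X,B)$ $\epsilon$-klt and $-(K_X+B)$ ample. For $\epsilon=0$ one speaks of \emph{Fano type} \cite{PS}. Jiang \cite{Jiang} proved that $3$-folds of $\epsilon$-Fano type with Mori fibration structures are bounded for each $\epsilon>0$. This was a step towards the BAB Conjecture, which Birkar has since proved.

\begin{thm}[{\cite{Bir21}}]\label{BAB}
For fixed $n$ and $\epsilon>0$, the $n$-dimensional varieties of $\epsilon$-Fano type form a bounded family. In particular, so do the $\epsilon$-lc Fano varieties of dimension $n$.
\end{thm}

For $\epsilon=0$ and $n\geq 3$, boundedness can fail even up to birational equivalence, by the examples of Lin \cite{Lin} and Okada \cite{Okada}. Cascini and Gongyo \cite{CG} asked whether every rationally connected variety might be birational to one of Fano type, but Krylov \cite{Krylov} and Koll\'ar \cite{Kol17} found counterexamples. This leaves the following question.

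\begin{ques}
Which birational classes contain a variety of Fano type, and where does their unboundedness come from?
\end{ques}

We show that, apart from a bounded family, these classes all come from one construction.

\begin{definition}\label{admissible}
Let $f:W\to Z$ be a contraction of normal projective varieties with $W$ smooth and $\dim Z>0$. Let $B$ be a $\bQ$-divisor on $W$ with simple normal crossing support. We call $f:(W,B)\to Z$ an \emph{admissible fibration} if the following hold.
\begin{itemize}
\item[(A1)] $K_W+B\sim_\bQ -f^*H$ for an ample $\bQ$-divisor $H$ on $Z$.
\item[(A2)] The generic fiber $(W_\eta,B_\eta)$ is a crepant log resolution of an lc pair $(F,B_F)$, where $F$ is of Fano type over $\bC(Z)$.
\item[(A3)] Some stratum $T$ of the coefficient-one part of $B$ dominates $Z$, and the sub-pair $(T,B_T)$ given by adjunction is crepant birational over $Z$ to a projective klt pair.
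\end{itemize}
\end{definition}

Conditions (A1) and (A3) say that $T$ is birationally a klt pair whose anti-log-canonical divisor is the pullback of an ample divisor on $Z$. Away from $T$, the vertical coefficients of $B$ may be negative or larger than one. The degenerations of $F$ are not restricted.

Our main result reads as follows.

\begin{thm}\label{main}
For every integer $n>0$ there is a number $\epsilon=\epsilon(n)>0$ with the following property. A variety $X$ of dimension $n$ is birational to a variety of Fano type if and only if one of the following holds:
\begin{enumerate}
\item $X$ is birational to an $\epsilon$-lc Fano variety;
\item $X$ is birational to the total space of an admissible fibration whose base is a $\bQ$-factorial $\epsilon$-lc Fano variety of Picard number one.
\end{enumerate}
\end{thm}

By Theorem \ref{BAB}, the Fano varieties in (1) and the bases in (2) are bounded. We do not prove that $F$ or $T$ can be chosen in a bounded family. So the theorem is not a finite list: it reduces the question to the generic fiber and to a klt pair of smaller dimension.

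Here is an example of (2); compare \cite{Kol17}. Let $a\in\bC[u,v]$ define a smooth quartic in $\bP^2$, let $\ell$ be the line at infinity, and let $b\in\bC[u,v]$ be any nonzero polynomial. On a suitable resolution $f:W\to\bP^2$ of the conic bundle $x^2-ay^2=b$, put
$$
\omega=x^{-1}dy\wedge du\wedge dv,\qquad B=-\divi(\omega)-f^*\ell .
$$
Along the bisection $T$ at infinity, $\omega$ has residue $\pm\, du\wedge dv/\sqrt a$. Hence $(T,B_T)$ is crepant birational to a del Pezzo surface of degree two with empty boundary, whatever the degree of $b$.

The proof also gives a boundedness statement with no assumption on singularities.

\begin{cor}\label{cor}
Let $V$ be a klt Fano variety of dimension $n$. Then $V$ is birational to an $\epsilon(n)$-lc Fano variety, or $V$ is birational to klt Fano varieties with arbitrarily small minimal log discrepancies.

In particular, the $n$-dimensional klt Fano varieties that are birational to only finitely many klt Fano varieties are birationally bounded. Those that are birational to no other klt Fano variety are bounded.
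\end{cor}

\subsection{Sketch of the proof}

Both directions of Theorem \ref{main} pass through a biregular version of Definition \ref{admissible}.

\begin{definition}
A \emph{standard fibration} is a contraction $f:(X,B)\to Z$ with $\dim Z>0$ such that
\begin{enumerate}
\item $X$ is $\bQ$-factorial and of Fano type;
\item $(X,B)$ is an lc pair which is not klt, and all its lc places are horizontal over $Z$;
\item $K_X+B\sim_\bQ-f^*H$ for an ample $\bQ$-divisor $H$ on $Z$.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm A}
Every admissible fibration is crepant birational, over its base, to a standard fibration.
\end{thm}

The point is that $T$ controls all the vertical divisors that matter. A vertical non-klt place of $(W,B)$ would produce one of $(T,B_T)$, by Koll\'ar's theorem on $\bP^1$-links \cite{Kol13}. Fujino and Gongyo \cite{FG} compared discriminants with those of an lc center in this way. Next, effectivity of the boundary on a model of $T$ shows that the negative part of $B$ can be contracted. This step follows the treatment of very exceptional divisors in \cite{Bir12}.

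\begin{thm}\label{thm B}
For every $n$ there is an integer $N\geq 2$ such that every $n$-dimensional variety of Fano type is birational to a $\frac1N$-lc Fano variety or to the total space of a standard fibration.
\end{thm}

Here $N$ is Birkar's bound for the index of complements \cite{Bir19}. Among the Fano varieties in the birational class, we choose one with the fewest divisors of log discrepancy less than $1/N$. If there is such a divisor $E$, we extract it and give it coefficient one, as is usual in the theory of complements \cite{PS,Bir19}. The minimal choice forces $-(K+E)$ to have positive Iitaka dimension. We then remove the vertical lc places by a variant of a construction of Koll\'ar and Xu \cite[Theorem 49]{KX}. The divisor $H$ comes either from that construction or from the sections of multiples of $-(K+E)$.

Finally, the base is made $\epsilon$-lc by Birkar's theorem on the singularities of Fano fibrations \cite{Bir23}.

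Section \ref{prelim} collects the results we quote and some elementary lemmas. Theorems \ref{thm A} and \ref{thm B} are proved in Sections \ref{sec A} and \ref{sec B}. Theorem \ref{main} and Corollary \ref{cor} follow in Section \ref{sec main}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and conventions}\label{notation}

Our general references are \cite{KM} and \cite{Kol13}. A \emph{contraction} is a projective morphism $f:X\to Z$ of normal quasi-projective varieties with $f_*\OO_X=\OO_Z$. A prime divisor $E$ over $X$ is \emph{horizontal} if $\ord_E$ is trivial on $\bC(Z)$, and \emph{vertical} otherwise.

A \emph{sub-pair} $(X,B)$ is a normal variety with a $\bQ$-divisor such that $K_X+B$ is $\bQ$-Cartier. It is a \emph{pair} if $B\geq0$. We write $A_{X,B}(E)$ for the log discrepancy of a prime divisor $E$ over $X$, and $A_X(E)$ when $B=0$. The sub-pair is \emph{lc}, \emph{klt} or \emph{$\epsilon$-lc} if all log discrepancies are $\geq0$, $>0$ or $\geq\epsilon$, respectively. An \emph{lc place} is a divisor of log discrepancy zero, and its center is an \emph{lc center}. Birational sub-pairs are \emph{crepant birational} if their log discrepancies agree. A \emph{stratum} of a simple normal crossing (snc) divisor is an irreducible component of an intersection of one or more of its components.

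A \emph{Fano variety} is a projective klt variety with ample anticanonical divisor. An \emph{anticanonical $\bQ$-divisor} on a normal projective variety $X$ is a $\bQ$-divisor $\Delta\geq0$ with $K_X+\Delta\sim_\bQ0$. Its singularities are arbitrary. For a normal projective variety $Y$ birational to $X$, we write $\Delta_Y$ for the $\bQ$-divisor such that $(Y,\Delta_Y)$ is crepant birational to $(X,\Delta)$.

\subsection{Varieties of Fano type}

We use the following facts from \cite{BCHM} and \cite[Section 2]{PS}. A variety $X$ is of Fano type over $Z$ if and only if there is a klt pair $(X,\Theta)$ with $\Theta$ big over $Z$ and $K_X+\Theta\sim_{\bQ,Z}0$. Being of Fano type is preserved by contractions and flips. A terminalization of a $\bQ$-factorial variety of Fano type is of Fano type.

Let $Y$ be $\bQ$-factorial of Fano type. Its pseudo-effective cone is spanned by finitely many effective divisors. For every $\bQ$-divisor $D$ there is a terminating $D$-MMP, also relative to any contraction of $Y$. If $D$ is pseudo-effective, it ends with a model on which $D$ is semiample. The base of the associated contraction is the \emph{ample model} of $D$. We denote its function field by $\bC(D)$; it is generated by the ratios of sections of multiples of $D$.

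\begin{lem}\label{extraction}
Let $X$ be of Fano type, and let $(X,B)$ be an lc pair with $K_X+B\sim_\bQ0$.
\begin{enumerate}
\item If $Y\to X$ is a birational contraction morphism whose exceptional divisors all have $A_{X,B}<1$, then $Y$ is of Fano type.
\item Every finite set of exceptional divisors with $A_{X,B}<1$ is the set of exceptional divisors of such a morphism with $Y$ $\bQ$-factorial.
\end{enumerate}
\end{lem}

\begin{proof}
Take a klt pair $(X,\Gamma)$ with $-(K_X+\Gamma)$ ample. For small rational $t>0$ put $\Theta=(1-t)B+t\Gamma$. Then $(X,\Theta)$ is klt, $-(K_X+\Theta)$ is ample, and the given divisors have $A_{X,\Theta}<1$. The crepant pullback of $(X,\Theta)$ to $Y$ is a klt pair with nef and big anti-log-canonical divisor, which proves (1). Statement (2) follows from \cite[Corollary 1.4.3]{BCHM}.
\end{proof}

\begin{lem}\label{antican}
Let $Y$ be $\bQ$-factorial of Fano type, and let $V$ be the ample model of $-K_Y$. Then $V$ is a Fano variety. For every divisor $E$ over $Y$,
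$$
A_V(E)=\max\{A_{Y,\Delta}(E)\mid \Delta \text{ is an anticanonical $\bQ$-divisor on }Y\}.
$$
\end{lem}

\begin{proof}
Since $-K_Y$ is big, the map $Y\dashrightarrow V$ is birational and extracts no divisor, and $-K_V$ is ample. Pushforward is a bijection between the anticanonical $\bQ$-divisors of $Y$ and those of $V$, and it preserves log discrepancies. On $V$ we have $A_{V,\Delta}(E)\leq A_V(E)$, with equality if $\Delta$ does not contain the center of $E$. This gives the formula. Some $(Y,\Delta)$ is klt, so $V$ is klt.
\end{proof}

\begin{lem}\label{contain}
Let $Y$ be $\bQ$-factorial of Fano type and $D$ a pseudo-effective $\bQ$-divisor on $Y$. Let $P_1,\dots,P_r$ be prime divisors on $Y$ whose valuations are nontrivial on $\bC(D)$. Then some effective $D_1\sim_\bQ D$ contains every $P_j$ in its support.
\end{lem}

\begin{proof}
For divisible $m$, the sections of $mD$ are the sections of a very ample divisor on the ample model. The center of each $P_j$ on that model is a proper subvariety. For large $m$, choose a nonzero section $s$ vanishing on all these centers, and a section $s'$ vanishing identically on none of them. Then $\ord_{P_j}(s/s')>0$, so the divisor of $s$ on $Y$ contains $P_j$.
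\end{proof}

\subsection{Two theorems of Birkar}

\begin{thm}[{\cite[Theorem 1.7]{Bir19}}]\label{complement}
For every $n$ there is an integer $N\geq2$ such that every $n$-dimensional Fano variety $V$ carries an lc pair $(V,B)$ with $N(K_V+B)\sim0$.
\end{thm}

\begin{thm}[{\cite[Corollary 1.2]{Bir23}}]\label{base}
For every $n$ and $\epsilon>0$ there is $\delta>0$ with the following property. Let $X\to Z$ be a contraction such that $\dim X\leq n$, $X$ is $\epsilon$-lc, $-K_X$ is ample over $Z$, and $K_Z$ is $\bQ$-Cartier. Then $Z$ is $\delta$-lc.
\end{thm}

\subsection{Log canonical centers}

Every lc pair has a crepant $\bQ$-factorial dlt modification which extracts only lc places and is an isomorphism over the snc locus. An lc center $T$ of a dlt pair $(X,B)$ is normal, and adjunction defines a dlt pair $(T,B_T)$. The lc centers of $(T,B_T)$ are the lc centers of $(X,B)$ properly contained in $T$. See \cite[Sections 1.4 and 4.2]{Kol13}.

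We need the following consequence of Koll\'ar's theorem on $\bP^1$-links.

\begin{thm}[{\cite[Theorem 4.40]{Kol13}}]\label{link}
Let $(X,B)$ be a dlt pair and $f:X\to Z$ a contraction with $K_X+B\sim_{\bQ,Z}0$. Let $z\in Z$ be a point, not necessarily closed. Consider the lc centers whose images contain $z$. Those that are minimal with respect to inclusion all have the same image in $Z$.
\end{thm}

\begin{lem}\label{lift}
Let $W$ be smooth and $B$ a $\bQ$-divisor with snc support. Let $T$ be a stratum of the coefficient-one part of $B$, and let $G$ be a prime divisor over $T$. Then there is a prime divisor $E$ over $W$ with the same center as $G$ and with $A_{W,B}(E)=A_{T,B_T}(G)$.
\end{lem}

\begin{proof}
We work near the generic point of the center of $G$. There $T=S_1\cap\dots\cap S_r$ and $B=\sum S_i+B'$, where the $S_i$ are smooth and transversal and no component of $B'$ contains $T$.

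If the center has codimension at least two in $T$, blow it up in $W$. Replace $T$ and the $S_i$ by their strict transforms and $B$ by its crepant pullback. This preserves the description above and is compatible with adjunction. By \cite[Lemma 2.45]{KM}, after finitely many steps $G$ is a divisor on $T$.

At the generic point of $G$, choose parameters $s_1,\dots,s_r,y$ of $W$ with $S_i=(s_i=0)$. Let $E$ be the monomial valuation with weights $(k,\dots,k,1)$. For $k\gg0$ we have $\ord_E(B')=\mult_G(B'|_T)$. Hence
$$
A_{W,B}(E)=rk+1-rk-\mult_G(B'|_T)=A_{T,B_T}(G).\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{thm A}}\label{sec A}

In this section we freely replace $W$ by a higher smooth model with the same generic fiber, $B$ by its crepant pullback, and $T$ by its strict transform.

\subsection{Contracting the negative part}

\begin{prop}\label{model}
Let $f:W\to Z$ be a contraction with $W$ smooth, and let $B$ be a $\bQ$-divisor with snc support. Assume that $K_W+B\sim_{\bQ,Z}0$, that {\rm(A2)} holds, and that
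\begin{itemize}
\item[(a)] the sub-pair $(W,B)$ is lc and all its lc places are horizontal;
\item[(b)] every prime divisor of $Z$ is dominated by a prime divisor of $W$ whose coefficient in $B$ is nonnegative.
\end{itemize}
Then $(W,B)$ is crepant birational over $Z$ to a $\bQ$-factorial dlt pair $(X,B_X)$ with $X$ of Fano type over $Z$. The map $W\dashrightarrow X$ is an isomorphism at the generic points of the lc centers and of the components of $B$ with positive coefficient.
\end{prop}

\begin{proof}
Let $\Sigma$ be the sum of the components of $B$ with negative coefficient and of the horizontal prime divisors that are exceptional over $F$ and have coefficient zero. We may assume that $\Sigma\cup\Supp B$ is snc. Let $M\geq0$ be the $\bQ$-divisor with support $\Sigma$ such that $B+M$ has coefficient $1/2$ along each component of $\Sigma$. Then $(W,B+M)$ is a dlt pair with the same lc places as $(W,B)$, and $\Sigma$ contains no lc center.

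We first check that
\begin{equation}\label{sections}
f_*\OO_W(mM)=\OO_Z
\end{equation}
whenever $m>0$ and $mM$ is integral. A local section is a rational function with poles only along $\Sigma$. The horizontal components of $\Sigma$ are exceptional over $F$. So the function is regular on $F$ and lies in $\bC(Z)$. By (b) it has no pole along any prime divisor of the open subset of $Z$ under consideration.

Next we replace $B+M$ by a klt boundary. Choose a klt pair $(F,\Delta_F)$ with $K_F+\Delta_F\sim_\bQ0$ such that $\Delta_F$ contains an effective ample $\bQ$-divisor. Extend its crepant pullback to a $\bQ$-divisor $\Delta$ on $W$ with $K_W+\Delta\sim_{\bQ,Z}0$. After adding the pullback of an effective Cartier divisor on $Z$, we may assume that the vertical part of $\Delta$ is effective. For small rational $t>0$ put
$$
\Theta=(1-t)(B+M)+t(\Delta+M).
$$
The negative components of $\Delta$ are horizontal and exceptional over $F$. All such exceptional divisors have positive coefficient in $B+M$, so $\Theta\geq0$. On the generic fiber, the support of $\Theta$ contains the preimage of $\Supp\Delta_F$, so $\Theta$ is big over $Z$. Every lc place $E$ of $(W,B+M)$ is horizontal and has $\ord_EM=0$, so $A_{W,\Delta+M}(E)>0$. Looking at one log resolution, we see that $(W,\Theta)$ is klt for small $t$.

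We have
$$
K_W+\Theta\sim_{\bQ,Z}M\sim_{\bQ,Z}K_W+B+M.
$$
By \cite{BCHM}, a $(K_W+\Theta)$-MMP over $Z$ ends with a model $X$ on which the pushforward $M_X$ is semiample over $Z$. By \eqref{sections}, $M_X=0$. Hence $X$ is of Fano type over $Z$. The same steps form a $(K_W+B+M)$-MMP, so the pushforward $B_X$ is effective and $(X,B_X)$ is dlt. It is crepant birational to $(W,B)$ because $K_W+B\sim_{\bQ,Z}0$. Finally, an $M$-MMP is an isomorphism on $W\setminus\Sigma$.
\end{proof}

\subsection{Vertical divisors}

Let $f:(W,B)\to Z$ be an admissible fibration, with $T$ as in (A3).

\begin{lem}\label{vertical}
Every vertical prime divisor $G$ over $W$ has $A_{W,B}(G)>0$.
\end{lem}

\begin{proof}
Suppose that $A_{W,B}(G)\leq0$. The restriction of $\ord_G$ to $\bC(Z)$ is a positive multiple of a divisorial valuation. Replacing $Z$ and $W$ by higher models, we may assume that $Z$ is smooth, that $G$ is a divisor on $W$ dominating a prime divisor $Q\subset Z$, and that $\Supp B\cup\Supp f^*Q$ is snc. From now on we use only that $K_W+B\sim_{\bQ,Z}0$, that (A2) holds, and that the sub-pair $(T,B_T)$ is klt.

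Shrink $Z$ around the generic point $z$ of $Q$, so that every vertical stratum of $\Supp B\cup\Supp f^*Q$ maps onto $Q$. Put
$$
c=\min_P\frac{A_{W,B}(P)}{\mult_Pf^*Q},\qquad B'=B+cf^*Q,
$$
where $P$ runs over the components of $f^*Q$. Then $c\leq0$, the sub-pair $(W,B')$ is lc, and some component $P_0$ of $f^*Q$ has coefficient one in $B'$. Since $c\leq0$, the sub-pair induced by $B'$ on $T$ is still klt.

For small rational $\delta>0$, Proposition \ref{model} applies to $B'-\delta f^*Q$. On the resulting model, add back the pullback of $\delta Q$ and take a dlt modification. We obtain a dlt pair $(Y,B'_Y)$, crepant birational to $(W,B')$ over $Z$, such that $W\dashrightarrow Y$ is an isomorphism at the generic points of $T$ and $P_0$. Their transforms $T_Y$ and $P_Y$ are lc centers whose images contain $z$.

The pair induced on $T_Y$ is crepant birational to the sub-pair induced on $T$, so it is klt. Thus $T_Y$ is a minimal lc center, and it dominates $Z$. On the other hand, $P_Y$ contains an lc center which is minimal among those whose images contain $z$. The image of that center is $Q$. This contradicts Theorem \ref{link}.
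\end{proof}

\begin{lem}\label{effective}
For every prime divisor $Q\subset Z$ there is a prime divisor $E$ over $W$ which dominates $Q$ and has $A_{W,B}(E)\leq1$.
\end{lem}

\begin{proof}
Let $(T_0,B_0)\to Z$ be the projective klt pair in (A3). Some prime divisor $G\subset T_0$ dominates $Q$. Since $B_0\geq0$, we have $A_{T,B_T}(G)\leq1$. Now apply Lemma \ref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
Condition (a) of Proposition \ref{model} follows from (A2) and Lemma \ref{vertical}. Condition (b) can fail for only finitely many prime divisors of $Z$. By Lemma \ref{effective}, it holds after we replace $W$ by a higher model. Let $g:(X,B_X)\to Z$ be the pair given by the proposition. It is lc and not klt, its lc places are horizontal, and $K_X+B_X\sim_\bQ-g^*H$.

Choose a klt pair $(X,\Gamma)$ with $-(K_X+\Gamma)$ ample over $Z$. For small rational $t>0$, the pair $(X,(1-t)B_X+t\Gamma)$ is klt, and its anti-log-canonical class
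$$
(1-t)g^*H-t(K_X+\Gamma)
$$
is ample. Hence $X$ is of Fano type.
\end{proof}

\section{Proof of Theorem \ref{thm B}}\label{sec B}

\subsection{Setting}\label{setting}

Let $N$ be as in Theorem \ref{complement}. Call a prime divisor $E$ over a Fano variety $V$ \emph{small} if $A_V(E)<1/N$. Small divisors are exceptional, and there are finitely many of them by \cite[Proposition 2.36]{KM}.

Fix an $n$-dimensional birational class containing a variety of Fano type. By Lemma \ref{antican}, applied to a small $\bQ$-factorialization, the class contains a Fano variety. Choose such a Fano variety $V$ with the least number of small divisors. If this number is zero, Theorem \ref{thm B} holds. So we assume that every Fano variety in the class has a small divisor.

Choose an lc pair $(V,B)$ with $N(K_V+B)\sim0$. Its log discrepancies lie in $\frac1N\mathbb Z$ and are at most those of $V$. Therefore every small divisor is an lc place of $(V,B)$.

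A \emph{$B$-model} is a $\bQ$-factorial variety $Y$ of Fano type, birational to $V$, such that every prime divisor on $Y$ is a divisor on $V$ or an lc place of $(V,B)$. On a $B$-model we have $B_Y\geq0$. The birational steps of any MMP take $B$-models to $B$-models. By Lemma \ref{extraction}, so does the extraction of lc places. In this section, an lc place means one of $(V,B)$ unless another pair is named.

\subsection{Removing vertical lc places}

The next proposition is modeled on \cite[Theorem 49]{KX}. We give a direct proof of the form we need.

\begin{prop}\label{remove}
Let $f:Y\to Z$ be a contraction from a $B$-model with $\dim Z>0$. Then there is a contraction $f':Y'\to Z'$ from a $B$-model, with $\dim Z'>0$ and $\bC(Z')\subset\bC(Z)$, such that one of the following holds:
\begin{itemize}
\item[(i)] every lc place is horizontal over $Z'$;
\item[(ii)] there is an effective ample $\bQ$-divisor $H$ on $Z'$ such that $f'^*H\leq B_{Y'}$, and $\ord_Ef'^*H>0$ for every lc place $E$ vertical over $Z'$.
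\end{itemize}
\end{prop}

\begin{proof}
We use induction on $\dim Z$. We may assume that there is a vertical lc place.

\smallskip
\emph{Step 1.} We may assume that $Y$ carries a vertical divisor $G$ with $0\leq G\leq B_Y$ such that
\begin{equation}\label{positive}
\ord_EG>0\quad\text{for every vertical lc place }E.
\end{equation}

To see this, choose an effective Cartier divisor $Q$ on $Z$ containing the images of all vertical lc centers of $(Y,B_Y)$. Let $W\to Y$ be a log resolution of $(Y,B_Y+f^*Q)$. Let $G_1,\dots,G_r$ be the components of the pullback of $Q$ that have coefficient one in $B_W$. The center on $W$ of a vertical lc place is a stratum of the coefficient-one part of $B_W$, and it lies over $Q$. By the snc condition it is contained in some $G_i$.

Extract those $G_i$ that are exceptional over $Y$, and run a $(-\sum G_i)$-MMP over $Y$. Let $Y_1$ be the resulting $B$-model and $G$ the pushforward of $\sum G_i$. Then $-G$ is nef over $Y$, and $\ord_{G_i}G\geq1$ for all $i$ by the negativity lemma.

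Take a common resolution $p:W'\to W$, $q:W'\to Y_1$. Since $-q^*G$ is $p$-nef, the negativity lemma gives
$$
q^*G\geq p^*p_*q^*G\geq p^*\sum G_i.
$$
This proves \eqref{positive} on $Y_1$. We replace $Y$ by $Y_1$.

\smallskip
\emph{Step 2.} Let $A$ be very ample on $Z$. Let $\tau$ be the largest number such that
$$
L=f^*A-\tau G
$$
is pseudo-effective. It is rational, and it is positive because $G$ is vertical. We have $\bC(L)\subset\bC(Z)$.

If this extension were algebraic, every component of $G$ would define a nontrivial valuation on $\bC(L)$. By Lemma \ref{contain} we could then increase $\tau$. Hence $\kappa(L)<\dim Z$. If $\kappa(L)>0$, we run an $L$-MMP and apply the induction hypothesis to the contraction onto the ample model of $L$.

\smallskip
\emph{Step 3.} Suppose that $\kappa(L)=0$. Write $L\sim_\bQ R\geq0$. The divisor $R$ is vertical, since $L$ is trivial on the generic fiber. An $L$-MMP contracts all components of $R$ and no other divisor. On the resulting model, $\tau G$ is $\bQ$-linearly equivalent to the pushforward of $f^*A$, which is movable. After a further sequence of flips we reach a $B$-model $Y'$ on which the pushforward $G'$ of $G$ is semiample.

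Let $f':Y'\to Z'$ be the contraction defined by $G'$. Then $G'=f'^*H$ with $H$ effective and ample, and $G'\leq B_{Y'}$. The pushforward of $|f^*A|$ shows that $\bC(Z)\subset\bC(Z')$. Conversely, a section of a multiple of $G'$ is a rational function whose poles on $Y$ lie in the vertical divisor $\Supp(G+R)$. It therefore belongs to $\bC(Z)$. Thus $\bC(Z')=\bC(Z)$.

Let $E$ be a vertical lc place. Choose $A$ in its linear system so that it does not contain the center of $E$ on $Z$. There are $m>0$ and a rational function $h$ with
$$
\divi_Y(h)=m(f^*A-\tau G-R).
$$
By \eqref{positive}, $\ord_E(h)<0$. On $Y'$ we have $\divi_{Y'}(h)\geq-m\tau G'$. Hence $\ord_EG'>0$, and (ii) holds.
\end{proof}

\subsection{Sections from a small divisor}

Fix a small divisor $E$ over $V$, and put $a=A_V(E)$. Let $\pi:Y_E\to V$ be a $B$-model whose only exceptional divisor is $E$. Put
$$
D=B_{Y_E}-E.
$$
This divisor is effective and does not contain $E$. We have
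\begin{equation}\label{classes}
-K_{Y_E}\sim_\bQ D+E,\qquad -\pi^*K_V\sim_\bQ D+aE.
\end{equation}

\begin{lem}\label{kappa}
$\kappa(D)>0$.
\end{lem}

\begin{proof}
Suppose that $\kappa(D)=0$. A $D$-MMP $Y_E\dashrightarrow Y$ contracts all components of $D$ and does not contract $E$. Let $V'$ be the ample model of $-K_Y$. We show that $V'$ has fewer small divisors than $V$.

Let $P$ be any divisor over $V$. Choose an anticanonical $\bQ$-divisor $\Delta$ on $V$ with $A_{V,\Delta}(P)=A_V(P)$. Since $A_{V,\Delta}(E)\leq a<1$, the divisor $\Delta_{Y_E}$ is effective, and hence so is $\Delta_Y$. Lemma \ref{antican} gives $A_{V'}(P)\geq A_V(P)$. So every small divisor over $V'$ is small over $V$.

By \eqref{classes}, the pushforward of the semiample divisor $-\pi^*K_V$ to $Y$ is $\bQ$-linearly equivalent to $-aK_Y$. So some anticanonical $\bQ$-divisor on $Y$ does not contain $E$. Lemma \ref{antican} gives $A_{V'}(E)=1$, so $E$ is not small over $V'$. This contradicts the choice of $V$.
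\end{proof}

\begin{lem}\label{fibration}
There is a contraction $f:Y\to Z$ from a $B$-model such that $\dim Z>0$, $\bC(Z)\subset\bC(D)$, and some lc place is horizontal over $Z$.
\end{lem}

\begin{proof}
Suppose first that $\kappa(D)<n$. Run a $D$-MMP, and let $f:Y\to Z$ be the contraction onto the ample model of $D$. By Lemma \ref{kappa}, $\dim Z>0$. The divisor $-K_Y$ is big, while the pushforward of $D$ is trivial on the generic fiber. By \eqref{classes}, $E$ is a horizontal divisor on $Y$.

Now suppose that $\kappa(D)=n$, so that $\bC(D)=\bC(V)$. Let $\rho:Y_0\to V$ be a $B$-model extracting exactly the small divisors $E_1,\dots,E_r$. Write
$$
K_{Y_0}+\sum c_iE_i=\rho^*K_V,\qquad c_i>0.
$$
A divisor exceptional over $Y_0$ is not small, so $Y_0$ is $\frac1N$-lc. Take a general $M\sim_\bQ-\rho^*K_V$ with small coefficients, so that $(Y_0,M)$ is a $\frac1N$-lc pair. Since $K_{Y_0}+M\sim_\bQ-\sum c_iE_i$, a $(K_{Y_0}+M)$-MMP ends with a Mori fiber space $f:Y\to Z$. The pushforward of $\sum c_iE_i$ is $f$-ample, so some $E_i$ is horizontal.

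The variety $Y$ is $\frac1N$-lc. If $Z$ were a point, $Y$ would be a Fano variety without small divisors. This was excluded in Subsection \ref{setting}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
Apply Proposition \ref{remove} to the contraction of Lemma \ref{fibration}. We obtain $f':Y'\to Z'$ with $\bC(Z')\subset\bC(D)$ and with a horizontal lc place.

In case (ii), the lc places of the pair $(Y',B_{Y'}-f'^*H)$ are exactly the horizontal lc places of $(V,B)$. So this pair is a standard fibration over $Z'$.

Consider case (i). Choose an effective ample Cartier divisor $H$ on $Z'$. The components of $f'^*H$ define nontrivial valuations on $\bC(D)$. They are not lc places, so they are divisors on $V$, and hence on $Y_E$. By Lemma \ref{contain}, some effective $D_1\sim_\bQ D$ contains all of them. Put $\Delta_1=E+D_1$, an anticanonical $\bQ$-divisor on $Y_E$. Let $\Delta_0$ be an anticanonical $\bQ$-divisor on $V$ with $(V,\Delta_0)$ klt.

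Take a smooth projective model $W$ dominating $Y_E$ and $Y'$ on which the union of the supports of $B_W$, $\Delta_{0,W}$ and $\Delta_{1,W}$ is snc. Let $\mathcal S$ be the set of components of $B_W$ with coefficient one. For $u\in[0,1]$, consider the largest coefficient of
$$
(1-u)\Delta_{0,W}+u\Delta_{1,W}
$$
along a member of $\mathcal S$. It is less than one for $u=0$. It is at least one for $u=1$, because $E\in\mathcal S$. Fix a rational $u\in(0,1]$ for which it equals one. For small rational $s>0$ put
$$
B'_W=(1-s)B_W+s\big((1-u)\Delta_{0,W}+u\Delta_{1,W}\big).
$$
Then $K_W+B'_W\sim_\bQ0$. The coefficients of $B'_W$ are at most one, with equality on a nonempty subset of $\mathcal S$ and nowhere else. Thus $(W,B'_W)$ is lc and not klt. Its lc places are lc places of $(V,B)$, so they are horizontal over $Z'$.

Let $B'$ be the pushforward of $B'_W$ to $Y'$. Along a divisor of $V$, each of $B$, $\Delta_0$ and $\Delta_1$ has nonnegative coefficient. Along any other prime divisor of $Y'$, the coefficient of $B'$ is close to one. Hence $B'\geq0$. By the choice of $D_1$, the support of $B'$ contains that of $f'^*H$. For small rational $\delta>0$, the pair $(Y',B'-\delta f'^*H)$ is therefore a standard fibration over $Z'$.
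\end{proof}

\section{Proof of main theorems}\label{sec main}

\subsection{Bounding the base}

\begin{prop}\label{bounded base}
For every $n$ there is $\delta(n)>0$ with the following property. Let $f:(X,B)\to Z$ be a standard fibration with $\dim X=n$. Then $X$ is birational to the total space of a standard fibration over a $\bQ$-factorial $\delta(n)$-lc Fano variety of Picard number one.
\end{prop}

\begin{proof}
Let $X_0\to X$ be a $\bQ$-factorial terminalization. We construct $\bQ$-factorial varieties $X_i$ of Fano type as follows. As long as $\dim X_i>\dim Z$, run a $K_{X_i}$-MMP over $Z$. It ends with a Mori fiber space
$$
X_i\dashrightarrow X'_i\to X_{i+1}.
$$
Eventually $X_i\to Z$ is birational. From then on, continue in the same way over a point. Stop when $X_{i+1}$ is a point, and put $Z'=X'_i$.

Then $Z'$ is a $\bQ$-factorial Fano variety of Picard number one, with $\dim Z'>0$ and $\bC(Z')\subset\bC(Z)$. A $K$-MMP does not decrease log discrepancies. Applying Theorem \ref{base} at most $n$ times, we see that $Z'$ is $\delta(n)$-lc for some $\delta(n)>0$.

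We now lift these maps. Suppose that $Y\to X_i$ is a contraction, where $Y$ is obtained from $X_0$ by MMP steps. Take an ample divisor on $X_{i+1}$, or on $Z'$ at the last stage. Pull it back to a common resolution of $X_i$ and $X'_i$, push it down to $X_i$, and pull it back to $Y$. Since $X_i\dashrightarrow X'_i$ extracts no divisor, these operations preserve the sections of all divisible multiples. An MMP for the resulting divisor on $Y$ therefore ends with a contraction onto $X_{i+1}$, or onto $Z'$. By induction we obtain a contraction $f':X'\to Z'$, where $X'$ is $\bQ$-factorial of Fano type and every prime divisor of $X'$ lies on $X_0$.

Let $H'$ be an effective ample Cartier divisor on $Z'$. The components of $f'^*H'$ are vertical over $Z$. Write $K_X+B\sim_\bQ-f^*H$. Choose an effective $H_1\sim_\bQ H$ containing the centers of these components on $Z$, and a general effective $H_2\sim_\bQ H$ with small coefficients. For small rational $t>0$ put
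$$
B^+=B+f^*\big(tH_1+(1-t)H_2\big).
$$
This is an anticanonical $\bQ$-divisor. Since all lc places of $(X,B)$ are horizontal, $(X,B^+)$ is lc with the same lc places.

Every prime divisor $P$ on $X'$ has $A_{X,B}(P)\leq A_X(P)\leq1$. So its coefficient in $B^+_{X'}$ is at least $t\ord_Pf^*H_1$. Thus $B^+_{X'}$ is effective, and its support contains that of $f'^*H'$. Subtracting a small positive multiple of $f'^*H'$ gives a standard fibration over $Z'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\epsilon=\min\{1/N,\delta(n)\}$. If (1) holds, then $X$ is birational to a variety of Fano type. If (2) holds, the same follows from Theorem \ref{thm A}.

Conversely, suppose that $X$ is birational to a variety of Fano type and that (1) fails. By Theorem \ref{thm B} and Proposition \ref{bounded base}, we may assume that there is a standard fibration $f:(X,B)\to Z$, where $Z$ is a $\bQ$-factorial $\epsilon$-lc Fano variety of Picard number one.

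Replace $(X,B)$ by a $\bQ$-factorial dlt modification. It is still of Fano type, by Lemma \ref{extraction} applied to $B+f^*H$ with $H$ general in its $\bQ$-linear system. Let $T_0$ be a minimal lc center. It dominates $Z$, and the pair induced on it by adjunction is klt.

Take a log resolution $W\to X$ which is an isomorphism over the generic point of $T_0$. With the crepant pullback of $B$, the morphism $W\to Z$ is an admissible fibration. Here $F$ is the generic fiber of $f$, and $T$ is the strict transform of $T_0$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm B}, we may assume that $V$ is birational to the total space of a standard fibration $f:(X,B)\to Z$. As above, we may take $(X,B)$ dlt. Let $S$ be a component of $\lfloor B\rfloor$. It is normal and dominates $Z$.

Write $K_X+B\sim_\bQ-f^*H$. Take a general $Q\in|mH|$, where $m\geq2$ and $mH$ is very ample. Put $B^+=B+\frac1mf^*Q$, so that $(X,B^+)$ is lc and $K_X+B^+\sim_\bQ0$. Let $C$ be a component of $S\cap f^{-1}(Q)$. At the generic point of $C$, the variety $X$ is smooth, the divisors $S$ and $f^*Q$ are smooth and transversal, and $B=S$.

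For $k\geq1$, let $G_k$ be the monomial valuation at this point with weight $k$ on $S$ and weight $1$ on $f^*Q$. Then
$$
A_X(G_k)=k+1,\qquad A_{X,B^+}(G_k)=1-\frac1m.
$$
By Lemma \ref{extraction}, $G_k$ is extracted by a $\bQ$-factorial variety $X_k\to X$ of Fano type. Let $V_k$ be the ample model of $-K_{X_k}$, and put $a_k=A_{V_k}(S)$.

By Lemma \ref{antican}, some anticanonical $\bQ$-divisor on $X_k$ has coefficient $1-a_k$ along $S$. Its pushforward to $X$ has the form
$$
\Delta=(1-a_k)S+\Delta',
$$
where $\Delta'\geq0$ does not contain $S$, and $A_{X,\Delta}(G_k)\leq1$. Since $0<a_k\leq1$, the effective divisor
$$
\Delta'|_S\equiv\big(-K_X-(1-a_k)S\big)|_S
$$
has degree bounded independently of $k$. Hence $\ord_{G_k}\Delta'\leq\mult_C(\Delta'|_S)\leq c$ for a constant $c$. It follows that
$$
1\geq A_{X,\Delta}(G_k)\geq k+1-k(1-a_k)-c,
$$
that is, $a_k\leq c/k$. So the Fano varieties $V_k$ are birational to $V$, and their minimal log discrepancies tend to zero.

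If $V$ is birational to only finitely many Fano varieties, this cannot happen, so one of them is $\epsilon(n)$-lc. The last two statements now follow from Theorem \ref{BAB}.
\end{proof}

\end{document}
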